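# Optimal Load and Dilation for Growing Trees in a Butterfly

Claude

*Autonomous unpublished manuscript*

## Abstract

An *on-line tree embedding* maps each node of a growing binary tree, irrevocably and as soon as it appears, to a processor of a network. Its *load* is the largest number of nodes on one processor. Its *dilation* is the largest distance between the processors of a node and of its parent.

Leighton, Newman, Ranade and Schwabe (SPAA '89) showed that a randomized algorithm can grow any $N$-node binary tree in the $N$-vertex hypercube with constant load and constant dilation. In the butterfly, the standard bounded-degree substitute for the hypercube, they obtained constant dilation only with load $O(\log N)$.

We determine the trade-off for the butterfly. For every load $\ell$ between a sufficiently large constant and $\log N$, the optimal dilation is $\Theta(\log\log N/\log \ell)$. So constant load and constant dilation are incompatible, but constant dilation suffices for load $(\log N)^\varepsilon$, for every fixed $\varepsilon>0$. For that load we find the optimal dilation up to an additive constant: it is $\frac1{2\varepsilon}+O(1)$.

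## 1 Introduction

### 1.1 Background

Divide-and-conquer and branch-and-bound computations generate a tree of processes whose shape is not known in advance. On a parallel machine, a new process should run close to the one that spawned it, and no processor should receive many more processes than the average. Moving a running process is expensive, so placements are final.

Bhatt and Cai [3] showed that random walks solve this problem in the $N$-vertex hypercube with dilation $O(\log\log N)$ and load $O(1+M/N)$, where $M$ is the size of the tree. Leighton, Newman, Ranade and Schwabe [8] reduced the dilation to a constant and proved that this requires randomization.

For the $N$-vertex butterfly, the algorithm of [8] has dilation 2 and load $O(M/N+\log N)$. This is optimal when $M\ge N\log N$. When the tree and the network have the same size, the bound exceeds the average load by a factor $\log N$. To our knowledge, it has remained unknown whether the butterfly can match the hypercube in this case.

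### 1.2 Our results

We show that it cannot, and we determine how close it can get. Let $D(\ell)$ be the least dilation with which a randomized on-line algorithm can embed every $N$-node binary tree in the $N$-vertex butterfly with load at most $\ell$. For an absolute constant $\ell_0$, we prove that
$$D(\ell)=\Theta\!\left(\frac{\log\log N}{\log \ell}\right)\qquad\text{for all }\ell_0\le\ell\le\log N. \tag{1}$$
For every fixed $\varepsilon\in(0,1]$ and all large $N$, we prove the sharper estimate
$$\frac1{2\varepsilon}\le D\big((\log N)^\varepsilon\big)\le\frac1{2\varepsilon}+O(1), \tag{2}$$
where the additive constant does not depend on $\varepsilon$.

Our lower bound covers larger trees as well. It shows that constant dilation and load $O(M/N)$ are compatible only if $M=\Omega(N\log N)$. Thus the range in which the algorithm of [8] balances the load up to a constant factor cannot be extended.

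The lower bound holds for centralized algorithms of unlimited computational power. Our algorithms are also described in a centralized model, and we do not bound their edge congestion. We have not tried to make the constants small.

### 1.3 Related work

Off-line embeddings in the butterfly are studied in [4]. Bhatt, Greenberg, Leighton and Liu [5] prove trade-offs for on-line tree embeddings in several networks, including the butterfly. Those trade-offs relate load to congestion, whereas ours relate it to dilation.

Our starting embedding (Section 3.1) adapts the random embedding and the level balancing of [8]. Lemma 3 combines routing through an intermediate address [11] with the counting argument familiar from non-blocking networks [6]. Lemma 4 is the exponential potential method of [9, 1]. In Section 6 we also use the rule of picking the less loaded of two options [2], and an argument with maximal disjoint families in the style of [7].

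## 2 Preliminaries

The *butterfly* of dimension $n$ has the $N=n2^n$ vertices $(i,w)$, where $i\in\mathbb Z_n$ is the *level* and $w\in\{0,1\}^{\mathbb Z_n}$ is the *word*. Vertices $(i,w)$ and $(i+1,w')$ are adjacent if $w$ and $w'$ agree outside bit $i$. We use the customary picture of a circular tape with a head between bits $i-1$ and $i$. Traversing an edge moves the head across one bit, which it may rewrite.

A *growth sequence* starts with a root and adds nodes one at a time, each as the left or right child of an earlier node. The sequence is fixed before the algorithm makes its random choices. An *on-line algorithm* places each node at a vertex before seeing the next node.

In the definition of $D(\ell)$, the bounds on load and dilation must hold with probability at least $1/2$ for every sequence of at most $N$ nodes. Our algorithms succeed *with high probability*, meaning with probability $1-O(1/N)$.

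We use Reimer's inequality [10] in the following form. Consider a finite product probability space. Events $\mathcal E_1,\dots,\mathcal E_t$ *occur disjointly* at an outcome if there are pairwise disjoint sets of coordinates such that the values on the $i$th set force $\mathcal E_i$. The probability of this is at most $\prod_i\Pr[\mathcal E_i]$.

**Notations.** Logarithms are binary, and $n$ is assumed large. We put $r=\lceil\log n\rceil$, so that $n\le\log N\le 2n$ and $r=\log\log N+O(1)$.

## 3 Correcting a random embedding

Suppose that every new node moves the head forward and writes random bits. This balances the load over sets of $\log N$ or more vertices. On smaller sets it fails, because an accident involving almost $\log N$ nodes is likely to happen somewhere in the network.

Our algorithms keep such a random embedding as a reference and depart from it only in $O(r)$ bits near the head. This section provides the reference embedding and two tools for making the corrections.

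### 3.1 The reference embedding

Let $A\ge2$ be a power of two, and let $\eta$ be an integer with $12\log A+1\le\eta\le\sqrt n$. Cut the tape into $m=\lceil n/\eta\rceil$ *cells* of $\eta$ or $\eta-1$ bits, indexed by $\mathbb Z_m$. *Station* $j$ is the level between cells $j-1$ and $j$. We define a random map $\varphi$ from the infinite complete $A$-ary tree to the butterfly.

First, each non-root node gets a *stride*, equal to 1 or 2. Nodes of depth at most $m$ have stride 1. A node whose depth is a multiple of $m$ is a *leader*, and draws a uniform $\delta\in\{0,\dots,m-1\}$. Its descendants $m+1,\dots,m+\delta$ generations below it have stride 2. Those $m+\delta+1,\dots,2m$ generations below it have stride 1.

The root is mapped to station 0 with a uniformly random word. Every node $x$ draws independent uniform contents for the two cells ahead of $\varphi(x)$. For a child $y$ of $x$, we obtain $\varphi(y)$ from $\varphi(x)$ as follows. The head crosses as many cells as the stride of $y$, writing the contents drawn by $x$. The index of $y$ among the children of $x$ is then XORed into the first cell crossed.

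The construction has two immediate properties.

* **R1.** For $t\le m$, all descendants $t$ generations below a given node have the same stride, and hence the same station.
* **R2.** Two distinct nodes of equal depth that have a common ancestor at most $m/2$ generations above them have different images.

For R1, the leaders that determine these strides are ancestors of the given node, or that node itself. For R2, the two lineages write different contents in the cell where they separate, and that cell has not yet been rewritten.

In the rest of this subsection, fix a rooted subtree with at most $N$ nodes. Only its nodes are counted.

**Lemma 1.** *With high probability, every station receives at most $7\eta2^n$ nodes.*

**Proof.** Charge each node of depth at least $2m$ to the leader lying between $2m$ and $3m-1$ generations above it. A leader is charged at most $g=A^{3m}\le2^{n/4}$ nodes, and at most $g$ nodes are uncharged.

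Split the leaders into two kinds according to the parity of their depth divided by $m$. Fix a station and one kind. Condition on the draws of the other kind, and expose the remaining draws in order of depth. Let $X_u$ count the nodes charged to $u$ that land at the station.

The variable $X_u$ is determined once the draw of $u$ is exposed. That draw shifts all nodes charged to $u$ by a uniform element of $\mathbb Z_m$. Hence the conditional mean of $X_u$ is a $1/m$ fraction of the number of these nodes. Since $e^x\le1+2x$ on $[0,1]$,
$$\mathbb E\exp\Big(\sum_uX_u/g\Big)\le\exp\big(2N/(mg)\big).$$
So $\sum_uX_u>3N/m$ has probability at most $e^{-N/(mg)}$. Take a union bound over stations and kinds. Every station then receives at most $6N/m+g\le7\eta2^n$ nodes. ∎

From now on, we condition on strides satisfying Lemma 1. Every random content is then intended for a definite cell.

Consider a node at station $j$, and let $1\le t\le m$. Its *$t$-source* is the ancestor whose draw last filled cell $j-t$, or the initial word if there is none. The nodes at station $j$ with a given $t$-source form an antichain. They lie at most $t$ generations below that source, or below the root in the case of the initial word. Hence there are at most $A^t$ of them.

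**Lemma 2.** *Let $X$ be a set of nodes at station $j$, and let $1\le a\le b\le m$. Prescribe the contents of cells $j-a,\dots,j-b$, and let $Z$ count the nodes of $X$ whose images have these contents. Then, for all $z>0$,*
$$\Pr\big[Z\ge8\,\mathbb EZ+zA^a\big]\le e^{-z}.$$
*This also holds conditionally on all contents intended for the other cells.*

**Proof.** Let $Z_t$ count the nodes of $X$ that match in cells $j-t,\dots,j-b$, and put $Z_{b+1}=|X|$. Let $p_t\le1/(4A)$ be the reciprocal of the number of possible contents of cell $j-t$. Define $\lambda_a=A^{-a}$ and
$$y_t=\lambda_tA^t,\qquad\lambda_{t+1}=p_t\,(e^{y_t}-1)/A^t.$$

Condition on the contents intended for cells $j-t-1,\dots,j-b$, and group the nodes counted by $Z_{t+1}$ by their $t$-source. The groups contribute independently to $Z_t$. Each contributes at most $A^t$, and the total mean is $p_tZ_{t+1}$. Convexity therefore gives
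$$\mathbb Ee^{\lambda_tZ_t}\le\mathbb Ee^{\lambda_{t+1}Z_{t+1}}.$$

We have $y_a=1$ and $y_{t+1}=Ap_t(e^{y_t}-1)\le y_t/2$, so $\sum_t y_t\le2$. Also $\lambda_{t+1}\le p_t\lambda_te^{y_t}$. It follows that $\lambda_{b+1}|X|\le e^2\lambda_a\mathbb EZ$. Markov's inequality concludes the proof, which used no contents intended for other cells. ∎

### 3.2 Pivots and homes

We return to binary trees. Fix the dilation $d$ and an integer $k\ge1$ with $kd<n$, and let $H=4k$.

A *pivot* is a node whose depth is a multiple of $H$. The pivots form a $2^H$-ary tree, in which the parent of $x$ is denoted by $x^-$. The *block* of $x$ consists of $x$ and its descendants fewer than $H$ generations below it.

Our algorithms give each pivot, on arrival, a vertex called its *home*. They also give each non-root pivot $x$ a *route*. This is a sequence of *stops* $p_0,\dots,p_H$ from the home of $x^-$ to the home of $x$, with consecutive stops at distance at most $d$.

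The nodes of the block that lie $t$ generations below $x$ are placed at $p_t$. The root's block is placed at the root's home. The resulting embedding has dilation at most $d$.

**Definition 1.** Let $1\le\Delta\le kd$. A pivot $x$ is *$\Delta$-local* if, for some $i$, the homes of $x^-$ and $x$ have their levels in $\{i,\dots,i+\Delta\}$ and agree outside bits $i,\dots,i+kd-1$.

**Lemma 3.** *If every vertex is the home of at most $\ell$ pivots, then the $\Delta$-local pivots can be routed on-line so that their blocks create load $O(\ell\Delta H4^H)$.*

**Proof.** A route has four parts, each of $k$ moves.

1. The head goes back to level $i$ without changing the word.
2. It crosses the $kd$ bits forward, $d$ per move, writing a string $y$ of our choice.
3. It crosses them backward, $d$ per move, writing the bits of the destination.
4. It goes forward to the destination without changing the word.

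In the first and last parts, it waits if it arrives early.

Let $\kappa=\ell(\Delta+1)2^H$. For $t\le k$, stop $p_t$ has the same word as the source and lies at most $\Delta$ levels behind it. For $t\ge3k$, the same holds for the destination. For these $t$, every vertex is therefore the $t$th stop of at most $\kappa$ routes.

Let $k<t<3k$. If $y$ is uniform, then $p_t$ is uniform on some set $Q$. When $t\le2k$, the routes whose $t$th stop is in $Q$ have their $k$th stop in a set of $|Q|$ vertices. When $t>2k$, the same is true of their $3k$th stop. So there are at most $\kappa|Q|$ such routes.

Consequently, the probability that $p_t$ is already the $t$th stop of at least $2k\kappa$ routes is at most $1/(2k)$. There are $2k-1$ values of $t$, so some $y$ avoids all these events, and we use it.

Every vertex is thus the $t$th stop of at most $2k\kappa$ routes, for every $t$. Each of these routes places at most $2^t$ nodes there. Summing over $t<H$ gives the bound. ∎

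**Lemma 4.** *Requests arrive on-line, each with a probability distribution on the subsets of a fixed set of $\rho$ resources. Let $\mu_y$ be the sum, over the requests so far, of the probability that the subset contains $y$. One can select for each request a subset in the support of its distribution so that, at all times, each resource $y$ is used at most $2\mu_y+\log\rho$ times.*

**Proof.** Let $u_y$ be the number of uses of $y$, and let $\Phi=\sum_y2^{u_y}e^{-\mu_y}$. Initially $\Phi=\rho$. Since $(1+p)e^{-p}\le1$, a random selection does not increase $\Phi$ in expectation. Select a subset that does not increase it. Then $2^{u_y}\le\rho e^{\mu_y}$ for all $y$. ∎

## 4 The lower bound

**Theorem 1.** *Let $d\ge1$ and $1\le\mu\le n$ be integers. For every randomized on-line algorithm there is a growth sequence of at most $\mu N$ nodes on which, with probability $1-o(1)$, the dilation exceeds $d$ or the load is at least*
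$$\frac{\mu}{192}\Big(\frac n\mu\Big)^{1/(6d)}.$$
*For $\mu=1$, the same holds with the load bound $n^{1/(2d)}/(256\,r^{3/2})$.*

The butterfly can be partitioned into small sets whose neighborhoods are not much larger than the sets themselves. We let random leaves grow complete subtrees. In one of the sets, too many leaves will grow, and their descendants cannot get away.

**Lemma 5.** *Let $h,b\ge1$ be integers with $\mu hb\,4^{dh+b+1}\le n$. Then the conclusion of Theorem 1 holds with the load bound*
$$\frac{\mu2^h}{32}\cdot\frac b{b+2dh}.$$

**Proof.** Put $\rho=dh$. Partition the levels into bands of between $b$ and $2b$ consecutive levels. Consider a band $i,\dots,i+b'-1$. Partition its vertices into *cores* according to their bits outside positions $i-\rho,\dots,i+b'+\rho-2$.

A core $C$ has at most $\sigma=2b\,4^{\rho+b}$ vertices, and the hypothesis says that $\mu h\sigma\le n/2$. A walk of length at most $\rho$ starting in $C$ changes none of the bits that define $C$. So at most $|C|(b+2\rho)/b$ vertices lie within distance $\rho$ of $C$.

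We use a random growth sequence. First grow a complete binary tree with $f$ leaves, where $\mu N/16<f\le\mu N/8$. Then select each leaf independently with probability $2^{-h}$, and grow a complete binary tree of height $h$ from each selected leaf.

As $2^h\le\sigma\le n$, Chebyshev's inequality shows that at most $2f/2^h$ leaves are selected, with probability $1-o(1)$. The tree then has at most $6f\le\mu N$ nodes. In the exceptional case, truncate the sequence at $\mu N$ nodes.

Fix the random choices of the algorithm. The positions of the $f$ leaves are now fixed and do not depend on the selection. If some vertex holds at least $\mu2^h$ of them, we are done, so assume otherwise.

Call a core $C$ *heavy* if it holds at least $\mu|C|/32$ leaves. The heavy cores together hold at least $\mu N/32$ leaves. Hence there are at least $N/(32\cdot2^h\sigma)\ge N/(32n^2)$ of them.

In each heavy core $C$, fix $\lceil\mu|C|/32\rceil\le\mu\sigma$ leaves. All of these are selected with probability at least $2^{-h\mu\sigma}\ge2^{-n/2}$, independently for different cores. Thus this happens in some core $C$ with probability $1-o(1)$.

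The selected leaves of $C$ then have at least $\mu2^h|C|/32$ descendants $h$ generations below them. If the dilation is at most $d$, all these descendants lie within distance $\rho$ of $C$. This gives the stated load.

The error terms do not depend on the random choices of the algorithm. Averaging therefore yields a single sequence that satisfies the lemma. ∎

For the first bound of Theorem 1, take $h=\lfloor\log(n/\mu)/(6d)\rfloor$ and $b=dh$. If $h\ge1$, the hypothesis of Lemma 5 holds because $hb\,4^{2b+1}\le2^{6b}$, and the load is at least $\mu2^h/96$. If $h=0$, the average load $\mu$ of a tree with $\mu N$ nodes suffices.

For the second bound, take $b=1$ and $h=\lfloor\log(n/(16r))/(2d)\rfloor$. If $h\ge1$, the hypothesis holds because $h\le r$. The claim then follows from $1+2dh\le r$ and $2^h\ge n^{1/(2d)}/(8\sqrt r)$. If $h=0$, the claimed bound is less than 1. Theorem 1 is proved.

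## 5 The $(\log N)^{O(1/d)}$ embedding algorithm

**Theorem 2.** *For every $d\ge208$, possibly depending on $n$, there is a randomized on-line algorithm that embeds any binary tree of at most $N$ nodes with dilation at most $d$ and load $O(n^{48/d})$, with high probability. The implied constant is absolute.*

**Proof.** We may assume that $d\le4r$, since the bound is already constant for $d=4r$. Take the reference embedding of the binary tree with $A=2$ and $\eta=13$.

The *box* of a vertex at a station consists of the vertices at that station that agree with it outside the next $\lceil r/12\rceil$ cells. These cells contain between $r$ and $2r$ bits, so every box $Q$ has at least $n$ vertices. Apply Lemma 1, and then Lemma 2 with $a=1$ and $z=3n$. With high probability, $\varphi$ maps $O(|Q|+n)=O(|Q|)$ nodes into every box $Q$.

Let $k=\lceil4r/d\rceil$ and $H=4k$. As the home of a pivot $x$, choose a least used vertex in the box of $\varphi(x)$. Then every vertex is the home of $O(1)$ pivots.

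From $\varphi(x^-)$ to $\varphi(x)$, the head advances by at most $26H$ levels. The two homes therefore differ only within the $26H+2r\le kd$ bits ahead of the first. So every non-root pivot is $26H$-local.

By Lemma 3, the load is $O(H^24^H)=O(8^H)$. This is $O(n^{48/d})$, because $H\le16r/d+4$. ∎

Theorem 2 and the first bound of Theorem 1 give (1).

## 6 The $(\log N)^{1/(2d)+O(1/d^2)}$ embedding algorithm

We now match the leading term of the exponent in the second bound of Theorem 1.

**Theorem 3.** *There is an absolute constant $c$ such that, for every fixed $d\ge208$ and all large $n$, a randomized on-line algorithm embeds any binary tree of at most $N$ nodes with dilation at most $d$ and load at most $n^{1/(2d)+c/d^2}$, with high probability.*

Informally, pivots follow $\varphi$ until they meet an overloaded vertex. Only about $n$ pivots in any neighborhood do so. Each of them sends its whole subtree away at full speed, either forward or backward.

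The choice of direction ensures that it competes with only about $\sqrt n$ others. It is therefore clear of them after about $\frac12\log n$ levels, during which its subtree grows by a factor $n^{1/(2d)}$. The subtree then spreads out and returns to $\varphi$ at a slower pace.

### 6.1 The parameters

Let $s=\lfloor d/11000\rfloor$. By Theorem 2, and by taking $c$ large enough, we may assume that $s\ge32$. In the rest of this section, implied constant factors may depend on $d$. Put
$$k=2\Big\lceil\frac r{sd}\Big\rceil,\qquad H=4k,\qquad K=2^H,\qquad A=K^{100},\qquad \eta=\frac{kd}2,\qquad q=2^\eta.$$
Then
$$n\le q^s=O(n),\qquad q=K^{d/8},\qquad K=\Theta\big(n^{8/(sd)}\big).$$
Each cell has $q$ or $q/2$ possible contents, and $K$ exceeds every fixed power of $r$. We also use the thresholds
$$L=A^4\le q\qquad\text{and}\qquad\Gamma=q^{s+6}.$$

From here on, "parent" and "child" refer to the tree of pivots. A pivot is *major* if its depth in the binary tree is a multiple of $100H$. The major pivots form an $A$-ary tree, and $\varphi$ denotes its reference embedding. Every other pivot inherits the value of $\varphi$ from its nearest major ancestor. Random contents are drawn only when they are first needed.

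A *short move* changes only two adjacent cells, and it starts and ends at stations bounding these cells. A pivot whose home is one short move away from its parent's home is $kd$-local. All such pivots are routed by Lemma 3, so we only have to specify their homes.

When we discuss a vertex at a station, we number cells and stations relative to that vertex, with cell 0 just ahead of the head. Its *region* consists of the vertices at the same station that agree with it outside cells $-s,\dots,11s-1$.

### 6.2 The algorithm

#### 6.2.1 Assigning homes

Every pivot is either *ordinary* or part of a *detour*. A detour is either *completed*, or *aborted* at an intermediate step called its *checkpoint*. A pivot is *settled* if it is ordinary or belongs to the last step of a completed detour. A settled pivot $x$ will have home $\varphi(x)$.

The root is ordinary. Any other pivot $u$ is treated as follows when it arrives.

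1. If $u^-$ is settled and fewer than $A^3$ ordinary pivots have home $\varphi(u)$, then $u$ is ordinary. This is a short move.
2. If $u^-$ is settled and the previous case does not apply, then $u$ is *blocked*. It takes the home of $u^-$ and *launches* a detour from there.
3. If $u^-$ is at the checkpoint of an aborted detour, then $u$ also takes the home of $u^-$ and launches a detour.
4. Otherwise, $u$ continues the detour of $u^-$.

The algorithm gives up if a region is about to launch more than $\Gamma$ detours.

The start vertex of a detour launched by $u$ will always have the same station as $\varphi(u^-)$. It will also agree with $\varphi(u^-)$ outside cells $-1,\dots,10s-1$.

#### 6.2.2 The shape of a detour

Let $S$ be the least multiple of 8 with $S\ge s/2+6$. Then $S<s/2+14\le s$.

A detour launched by $u$ has a *direction*, forward or backward, and a word $\omega$ on cells $-s,\dots,11s-1$. *Step $t$* of the detour consists of all potential pivots that are $t$ generations of pivots below $u$, whether or not they ever arrive.

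A detour will last at most $1100s\le d/10$ steps, so each step has at most $q$ pivots. The *tag* of such a pivot is the binary string describing its path from $u$. It has at most $Hd/10\le\eta-1$ bits, so it fits in one cell.

A detour has three phases.

**Sprint.** For $S/8$ steps, the head crosses eight cells per step in the chosen direction, writing $\omega$. All pivots of a step share one home and one route, which follows the head. This is possible because $8\eta=Hd$. The levels of the stops depend only on the start station and the direction.

**Sweep.** The head goes forward to station $10s$ and then back to station $-S$, one cell per step. Each pivot writes $\omega$ XOR its tag in the cell that it crosses. It restores $\omega$ in the previously tagged cell, if there is one and it is a different cell.

**Return.** If the head is at a station $j$ behind the station of $\varphi(x)$, then the pivot $x$ advances it by one cell. In doing so, $x$ gives cell $j-1$ its content in $\varphi(x)$, and writes $\omega$ XOR its tag in cell $j$. If the head is already at the station of $\varphi(x)$, it stays there, and $x$ replaces the previous tag by its own.

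All steps after the sprint are short moves. By R1, the pivots of one step have the same station. After the sprint, their tags give them distinct homes.

The *checkpoint* is the first step of the return at which the head is at the station of $\varphi$ and this station is at least $4s$. The *last step* of a completed detour is defined in the same way, with $10s$ in place of $4s$. The head advances in the last step, and there each pivot $x$ writes the content of $\varphi(x)$ instead of a tag.

We check the timing. The first two phases take at most $23s$ steps. The head of $\varphi$ advances by one or two cells once every 100 steps, so at step $25s$ its station is at most $s$. By that step, the return has caught up with it. Afterwards, the return reaches each new station of $\varphi$ within two steps.

Hence the checkpoint is at station $4s$ or $4s+1$. The last step is at station $10s$ or $10s+1$, and it occurs by step $1100s$.

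In the last step, every home equals its value under $\varphi$. At the checkpoint, a home differs from its value under $\varphi$ only in the tagged cell and in at most $6s$ cells ahead. Both assertions made in Section 6.2.1 are thus maintained.

A detour changes no cell outside $-s,\dots,11s-1$. Consequently, **each vertex can be used by the detours of only $O(1)$ regions**: there is at most one such region for each nearby station.

#### 6.2.3 The choices made at launch

**The direction.** The *forward class* of the start vertex consists of the vertices at its station that agree with it outside cells $0,\dots,S-1$. Its *backward class* is defined with cells $-S,\dots,-1$.

A forward detour is charged to its forward class, and a backward detour to its backward class. We choose the direction whose class has been charged fewer times, breaking ties arbitrarily.

**The word.** Draw the contents that determine $\varphi$ up to the checkpoint. We run one copy of Lemma 4 for each region.

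A resource consists of a direction, a time and a vertex. A time is either the index of a stop of the sprint or the index of a later step. Given $\omega$, the detour uses the resources corresponding to its sprint stops, and to the homes of its later pivots up to and including the checkpoint.

A uniform $\omega$ defines the distribution of the request, and Lemma 4 selects $\omega$. The number of resources of a region is polynomial in $n$, so the additive term in that lemma is $O(r)$.

**Whether to abort.** The *signature* of a checkpoint pivot $x$ is the content of cells $2,\dots,3s+1$ in $\varphi(x)$. A detour *collides* if one of its signatures is also a signature of an earlier detour of the same region.

In each region, the non-colliding detours and the first nine colliding detours are completed. All further colliding detours are aborted.

### 6.3 The analysis

#### 6.3.1 The load

The next three claims hold deterministically, as long as the algorithm has not given up.

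**Claim 1.** *Every vertex is the home of $O(A)$ pivots in return phases. At most $L$ pivots try to launch a detour from any one vertex.*

**Proof.** Fix a region. From the start of the return up to the checkpoint, cells $5s,\dots,10s-1$ hold $\omega$. The total probability of a resource at these times is therefore $O(\Gamma q\cdot q^{-5s})\le1$. By Lemma 4, the resource is used $O(r)$ times, and each use accounts for one pivot.

After the checkpoint, the home of a pivot displays the signature of its checkpoint ancestor. A signature belongs to at most ten completed detours of the region. Before its last step, each of these has at most one pivot per step at a given vertex. In the last step, pivots of one detour that share a home have the same nearest major ancestor, by R2. So there are at most $A$ of them.

Summing over the $O(1)$ regions, directions and steps proves the first assertion.

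The parent of a pivot that tries to launch a detour is either ordinary or in a return phase. So a vertex sees at most $K(A^3+O(A))\le L$ attempts. ∎

**Claim 2.** *Every class is charged at most $q^{s/2+4}$ times.*

**Proof.** Let $g=\lceil\sqrt{\Gamma L}\rceil$. Suppose that a class $C$ has already been charged $g$ times. Any further charge to $C$ comes from a vertex whose other class has been charged at least $g$ times.

The region contains at most $\Gamma/g$ such classes, and each meets $C$ in at most one vertex. By Claim 1, $C$ is charged at most $g+L\Gamma/g\le q^{s/2+4}$ times. ∎

**Claim 3.** *Every resource is used $O(L)$ times by sprints and $O(r)$ times by sweeps.*

**Proof.** Suppose that a sprint has crossed $b$ bits. For a uniform $\omega$, its current stop is uniform among $2^b$ vertices. A given vertex can be reached in this way from $2^b$ start vertices, and each of them launches at most $L$ detours. So the total probability of the resource is at most $L$.

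Next, fix a direction and a step of the sweep. Let $V$ be the set of cells visited so far, and let $I\subseteq V$ be the $S$ cells of the sprint. Write $\|J\|$ for the number of possible contents of a set $J$ of cells.

The home of each pivot is uniform on $V$ and agrees with the start word elsewhere. The detours that can use a given resource are thus charged to at most $\|V\setminus I\|$ classes. By Claim 2, the total probability of the resource is at most
$$\|V\setminus I\|\cdot q^{s/2+4}\cdot\frac q{\|V\|}=O\big(q^{s/2+5-S}\big)\le1.$$
Both bounds now follow from Lemma 4. ∎

A sprint brings at most $K^{S/8}$ nodes to any one stop, and
$$K^{S/8}=q^{S/d}=O\big(n^{1/(2d)}K^2\big).$$
A sprint has $O(r)$ stops. So the blocks routed along sprints create load $O(rLK^{S/8})$.

By Claims 1 and 3, every vertex is the home of $O(LK^{S/8})$ pivots in all. Lemma 3 routes the remaining blocks at the cost of a further factor $O(r^2K^2)$.

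For large $n$, the load is therefore at most $n^{1/(2d)}K^{405}$. Since $K=\Theta(n^{8/(sd)})$ and $s\ge d/12000$, this is at most $n^{1/(2d)+c/d^2}$ for an absolute constant $c$.

#### 6.3.2 The number of detours

It remains to show that the algorithm is unlikely to give up. Call a vertex *crowded* if $\varphi$ maps at least $A^2$ major pivots of the input tree to it. Each major pivot determines the value of $\varphi$ for at most $A$ pivots. Hence $\varphi(u)$ is crowded whenever $u$ is blocked.

**Claim 4.** *With high probability, the following holds for every region and for each of its relative stations $0,1,2$. Among the vertices at that station whose words occur in the region, at most $nq$ are crowded.*

**Proof.** Let $Y$ be one of these sets of $O(n^{12})$ vertices. Let $J$ consist of the $3s$ cells just behind its station, and let $W=\Theta(q^{3s})$ be the number of their possible contents.

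Apply Lemma 2 with $a=3s+1$, $b=m$ and $z=4n$. With high probability, for all stations at once, every assignment of contents outside $J$ is matched by at most
$$56\eta W+4nA^{3s+1}\le57\eta W$$
major pivots at the station.

Condition on the contents intended for the cells outside $J$, and assume this bound. Each vertex of $Y$ then receives at most $57\eta$ major pivots in expectation. By Lemma 2 with $a=1$ and $b=3s$, it is crowded with probability at most $e^{-A/2}$.

Group the major pivots at the station by their $3s$-source. A group has at most $A^{3s}$ members. Different groups use disjoint sets of random contents in $J$, since for $t\le3s$ the $t$-source determines the $3s$-source. We regard the contents used by each group as one coordinate of a product space.

For each crowded vertex, fix a set of at most $A^2$ groups that force it to be crowded, each having a member mapped to it. Take a maximal family of crowded vertices of $Y$ whose sets are pairwise disjoint. By Reimer's inequality, this family has $n$ or more members with probability at most $(|Y|e^{-A/2})^n\le N^{-3}$.

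Otherwise, by maximality, every crowded vertex of $Y$ receives a member of one of at most $nA^2$ groups. There are then at most $nA^{3s+2}\le nq$ crowded vertices in $Y$. A union bound over the at most $3N$ sets $Y$ finishes the proof. ∎

**Claim 5.** *With high probability, every region contains checkpoint homes of fewer than $n$ aborted detours.*

**Proof.** When a pivot $u$ is about to launch a detour, the algorithm has not yet examined any content drawn by $u$ or by a descendant of $u$. Indeed, an earlier detour looks ahead only as far as its checkpoint. If that detour was launched by an ancestor of $u$, its checkpoint lies above $u$.

Cells $2,\dots,3s+1$ are filled from these unexamined contents. Given the past, each signature of the new detour is therefore uniform on $\Theta(q^{3s})$ values. The new detour has at most $q$ signatures, and the earlier detours of its region have at most $\Gamma q$. So it collides with conditional probability at most some $p=O(\Gamma q^{2-3s})$. Put
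$$\theta=\Gamma p=O(q^{14-s}),\qquad\text{so that}\qquad\theta\le q^{-s/2}.$$

Name each detour by its region and its rank among the launches of that region. By successive conditioning, any $t$ specified names all belong to colliding detours with probability at most $p^t$.

Fix a region $Y$. A detour with a checkpoint home in $Y$ starts $4s$ or $4s+1$ stations earlier. Given that station, $Y$ determines the region of the detour up to the contents of at most $4s+1$ cells. Hence there are $F\le2q^{4s+1}$ possible regions, and $F\theta^9\le1$.

Suppose that these regions abort at least $n$ detours in total. Then there are $j$ of the regions, and positive integers $n_1+\dots+n_j=n$, such that the $i$th region has at least $9+n_i$ colliding detours. Each region has at most $\Gamma$ names. The probability of this event is thus at most
$$\sum_{j=1}^nF^j\binom{n-1}{j-1}\theta^{9j+n}\le(2\theta)^n\le N^{-2}.$$
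A union bound over $Y$ proves the claim. ∎

Assume the conclusions of Claims 4 and 5, and count the launch attempts in one region.

For a blocked pivot $u$, the vertex $\varphi(u)$ is one of at most $3nq$ crowded vertices. Given $\varphi(u)$, there are at most $1+q+q^2$ possibilities for the start vertex $\varphi(u^-)$. By Claim 1, each of these sees at most $L\le q$ attempts. So blocked pivots account for $O(nq^4)$ attempts.

An aborted detour causes at most $q$ attempts, so aborted detours account for at most $nq$ more. The total is $O(q^{s+4})<\Gamma$, and the algorithm never gives up. Theorem 3 is proved.

We can now deduce (2). Its left inequality follows from the second bound of Theorem 1. Its right inequality follows from Theorem 3, since
$$\frac1{2d}+\frac c{d^2}\le\frac1{2(d-2c)}\qquad\text{for }d>2c.$$

## 7 Conclusion

For growing trees, the butterfly is strictly weaker than the hypercube. Constant load costs dilation $\Theta(\log\log N)$, and a large fixed dilation $d$ costs load $(\log N)^{1/(2d)+O(1/d^2)}$.

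Our algorithms need a large constant dilation to make their corrections, so the exact exponent for a given $d$ remains open. For $d=2$, it lies between the value $1/4$ from Theorem 1 and the value $1$ from [8]. It would also be interesting to attain the trade-off with a distributed algorithm of low congestion.
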